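\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=30mm,right=30mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{defn}[example]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[example]{Lemma}
\newtheorem{thm}[example]{Theorem}
\newtheorem{prop}[example]{Proposition}
\newtheorem{cor}[example]{Corollary}
\newtheorem{question}[example]{Question}

\newcommand{\BS}{\mathrm{BS}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Area}{Area}

\title[The Birman--Series set and the space of geodesic laminations]
{Sizes of the Birman--Series set and of the space of geodesic laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

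\begin{abstract}
For a closed hyperbolic surface $X$ of genus $g$, we determine the size of the union of all complete simple geodesics. The area of its $\varepsilon$-neighborhood is asymptotic to $C_gB(X)\varepsilon|\log\varepsilon|^{6g-5}$, where $B$ is the Mirzakhani function and $C_g$ is given by frequencies of multicurves. We also show that the space of geodesic laminations on $X$ has Hausdorff dimension $6g-6$ for the logarithmic metric of Zhu and Bonahon. Both results extend to compact laminations on punctured surfaces. The first rests on a local modification of Yurikusa, which turns a curve with ends into a branched curve.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Simple geodesics on a hyperbolic surface are rare. Birman and Series \cite{BS85} proved that the union of all complete simple geodesics is nowhere dense and has Hausdorff dimension one. They deduced this from a polynomial upper bound for the number of combinatorial types of simple geodesic segments of a given length. For simple \emph{closed} geodesics, Mirzakhani \cite{M08} later found the exact asymptotics.

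Let $X$ be a complete oriented hyperbolic surface of finite area, of genus $g$ with $p$ punctures. By a \emph{lamination} we mean a non-empty compact geodesic lamination. The \emph{Birman--Series set} $\BS(X)$ is the union of all laminations. If $X$ is closed, it is the union of all complete simple geodesics. If $p>0$, we leave out the geodesics that run into a puncture. We write $\BS_\ep(X)$ for its $\ep$-neighborhood. The argument of \cite{BS85} gives $\Area(\BS_\ep(X))=O(\ep|\log\ep|^k)$ for some $k$, without identifying the best $k$.

A related problem concerns the set $\cL(X)$ of all laminations. Let $d_H$ be the Hausdorff distance between their lifts to the projective tangent bundle. Zhu and Bonahon \cite{ZB04} showed that $(\cL(X),d_H)$ has Hausdorff dimension zero, and introduced the metric
\[
d_{\log}:=\frac{1}{\left|\log\min\{d_H,1/4\}\right|},
\]
whose bi-Lipschitz class depends only on the topology of $X$. They estimated its Hausdorff dimension but did not determine it.

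\begin{question}\label{q:main}
\begin{itemize}
\item[(1)] What is the exact order of $\Area(\BS_\ep(X))$, and what is the optimal degree in the polynomial bound of Birman and Series?
\item[(2)] What is the Hausdorff dimension of $(\cL(X),d_{\log})$?
\end{itemize}
\end{question}

We answer both parts (Theorems \ref{thm:main} and \ref{thm:dim}). As far as we know, neither answer was available for any closed surface. The closest earlier results are the following.
\begin{itemize}
\item The dimension in (2) is at least $2$ and is bounded above linearly in $|\chi(X)|$ \cite{ZB04}. It equals $2$ for the once-punctured torus and the four-punctured sphere \cite{BZ04}.
\item Simple closed geodesics on the once-punctured torus are coded by balanced words. The number of balanced words of length $n$ is asymptotic to $n^3/\pi^2$ \cite{Lip82,Mig91}, and \cite{dLM94} proves this by counting bispecial words.
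\item The nowhere density of $\BS(X)$ was made quantitative in \cite{BP}. Geodesics with infinitely many self-intersections were treated in \cite{LS18,S21}.
\end{itemize}

The idea behind our answer to (1) comes from work of Yurikusa \cite{Y} on cluster algebras. To recover tagged arcs from their intersection numbers with a triangulation, he adds loops around punctures and replaces an end of an arc, together with a strand passing in front of it, by a tripod. The result is a branched curve, and he determines how the modification can be undone. We perform the same modification in the complementary regions of a train track. It converts the arcs that govern the growth of simple segments into spines of subsurfaces, whose boundaries can be counted by Mirzakhani's theory. Spines of the same kind, obtained differently, occur in the identity of Luo and Tan \cite{LT14}.

The rest of this section states the results. In Section \ref{sec:tracks}, we code simple geodesics by train tracks and prove Theorem \ref{thm:main}, assuming a counting statement (Theorem \ref{thm:connections}). Section \ref{sec:modif} proves that statement by means of modifications. In Section \ref{sec:lam}, the same train tracks give Theorem \ref{thm:dim}.

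\medskip\noindent{\bf Notations}.
We assume that $(g,p)\neq(0,3),(1,1)$, and set
\[
d:=6g-6+2p,\qquad [x]_+:=\max\{x,0\}.
\]
We denote by $\ML$ the space of compactly supported measured laminations, by $\ell$ the hyperbolic length, and by $i(-,-)$ the intersection number. The \emph{Thurston measure} on $\ML$ is the limit of $L^{-d}\sum_\gamma\delta_{\gamma/L}$ as $L\to\infty$, where $\gamma$ runs over the integral simple multicurves. The \emph{Mirzakhani function} $B(X)$ is the Thurston measure of $\{\ell\le1\}$.

\subsection{Results on the Birman--Series set}\label{subsec:result BS}

A \emph{piece} is a component $P$ with $\chi(P)=-1$ of the complement of a disjoint union of simple closed geodesics. It is a one-holed torus or a pair of pants, and the latter may have punctures. In $\partial P$, a geodesic is counted twice if $P$ lies on both of its sides. We set
\[
\omega(P):=
\begin{cases}
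6&\text{if $P$ is a one-holed torus};\\
6&\text{if $P$ has three boundary lengths satisfying the strict triangle inequalities};\\
4&\text{if $P$ is any other pair of pants without punctures};\\
2&\text{if $P$ has one puncture};\\
1&\text{if $P$ has two punctures}.
\end{cases}
\]
Let $s(L)$ be the number of unoriented simple closed geodesics of length at most $L$, and let
\[
A(L):=3(4g-4+p)\,s(L)+\sum_{\ell(\partial P)\le 2L}\omega(P).
\]
By known counting results (Theorem \ref{thm:count}), there is $\kappa_{g,p}>0$, independent of $X$, such that
\begin{equation}\label{eq:kappa}
\lim_{L\to\infty}A(L)/L^d=\kappa_{g,p}B(X).
\end{equation}

\begin{thm}\label{thm:main}
We have
\[
\lim_{\ep\to0}\frac{\Area(\BS_\ep(X))}{\ep\,|\log\ep|^{d+1}}=\frac{2^{d+2}}{d+1}\,\kappa_{g,p}\,B(X).
\]
\end{thm}

Example \ref{ex:genus two} evaluates the constant in genus two. The proof also gives the optimal degree.

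\begin{cor}\label{cor:degree}
Fix a triangulation as in Subsection \ref{subsec:cutting}. The number of words of length $n$ occurring in cutting sequences of leaves of laminations lies between two positive multiples of $n^{6g-5+2p}$.
\end{cor}

\subsection{Results on the space of laminations}\label{subsec:result lam}

\begin{thm}\label{thm:dim}
The Hausdorff dimension of $(\cL(X),d_{\log})$ is $6g-6+2p$. Moreover, for small $r$, the least number of balls of radius $r$ that cover it lies between two positive multiples of $r^{-(6g-6+2p)}$.
\end{thm}

Together with \cite{BZ04}, this answers Question \ref{q:main}(2) for all orientable surfaces that carry a lamination.

\section{Cutting sequences and train tracks}\label{sec:tracks}

This section reduces Theorem \ref{thm:main} to a count of certain arcs, which we call connections. We refer to \cite{PH92} for standard facts on train tracks.

\subsection{Cutting sequences}\label{subsec:cutting}

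A \emph{leaf} is a leaf of some lamination, or a lift of one to $\bH^2$, parametrized by arc length. Leaves avoid a fixed neighborhood of the punctures, so their tangent vectors form a compact subset of $T^1X$.

We fix a geodesic triangulation $T$ of $X$. If $p>0$, we take an ideal triangulation. If $p=0$, we take one whose vertices lie outside $\BS(X)$, which is possible because this set is closed and nowhere dense \cite{BS85}. By compactness, leaves stay away from the vertices and cross the edges at angles bounded below. The time that a leaf spends in a triangle lies between two positive constants.

A \emph{letter} is an edge of $T$ with a direction of crossing. A \emph{word} is a sequence of letters in which any two consecutive letters enter and leave a triangle through different sides. Each letter has a left and a right successor, and a left and a right predecessor. We denote the reverse of a word $w$ by $\bar w$. Looking at the middle of $w$, we see that
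\begin{equation}\label{eq:reverse}
w\neq\bar w\quad\text{for every finite non-empty word $w$}.
\end{equation}
Let $\cW$ be the set of finite subwords of cutting sequences of leaves.

\begin{lem}\label{lem:coding}
There are constants $C$, $N_0$ and positive numbers $\delta_N\to0$ with the following properties.
\begin{itemize}
\item[(1)] Suppose that a leaf $l'$ in $\bH^2$ crosses all the edges that a leaf $l$ crosses during the time $[-t,t]$. Then $\dot l(0)$ is within $Ce^{-t}$ of a unit vector tangent to $l'$.
\item[(2)] Suppose that a geodesic has a tangent vector within $C^{-1}e^{-t}$ of $\dot l(0)$, for a leaf $l$. Then it crosses consecutively all the edges that $l$ crosses during $[-t,t]$.
\item[(3)] Let $N\ge N_0$ be odd. A bi-infinite word whose subwords of length $N+1$ lie in $\cW$ is the cutting sequence of a geodesic that stays in a compact set. The time this geodesic spends in a triangle agrees, up to a factor $e^{\pm\delta_N}$, with that of any leaf having the same subword of length $N+1$ centered there.
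\end{itemize}
\end{lem}

\begin{proof}
In (1), the two leaves cross each common edge at points a bounded distance apart. Geodesics in $\bH^2$ that are boundedly close at times $\pm t$ are $O(e^{-t})$-close at time $0$. In (2), the tangent vectors remain uniformly close during $[-t,t]$, and the crossings of a leaf with edges are uniformly stable under perturbation.

For (3), lift the word to $\bH^2$ and choose for each $j$ a leaf $l_j$ realizing the subword centered at the $j$-th triangle. By (1), $l_j$ and $l_{j+1}$ are exponentially close in $N$ near that triangle. The shadowing lemma for the geodesic flow gives a geodesic that is uniformly close to $l_j$ there, for every $j$, with an error tending to $0$ as $N\to\infty$. By (2), it has the required cutting sequence. The last assertion follows from this closeness and (1).
\end{proof}

\begin{defn}
Let $u$ be a non-empty finite word with predecessors $x\neq x'$ and successors $y\neq y'$. The words $xuy$ and $x'uy'$ form a \emph{crossing pair} if one of them comes from the left and leaves to the right. A set of words is \emph{compatible} if no two subwords of its elements and their reverses form a crossing pair. A word $w$ is \emph{simple} if $\{w\}$ is compatible.
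\end{defn}

Two geodesics in $\bH^2$ as in Lemma \ref{lem:coding}(3) cross if and only if they have a finite maximal run of common edges along which they exchange sides. Hence such a geodesic is a leaf if and only if its cutting sequence is simple.

\subsection{Tracks}\label{subsec:tracks}

Let $N\ge\max\{N_0,3\}$ be odd. Until the end of Section \ref{sec:modif}, constants in $O(-)$ may depend on $N$.

\begin{defn}
An \emph{$N$-track} is a non-empty compatible set $\tau\subset\cW$ of words of length $N+1$, closed under reversal, such that the last $N$ letters of each element are the first $N$ letters of some element. Its elements are \emph{branches}, and their subwords of length $N$ are \emph{switches}. A \emph{path} in $\tau$ is a switch, or a longer word all of whose subwords of length $N+1$ are branches.
\end{defn}

There are finitely many $N$-tracks. For a lamination $\Lambda$, the words of length $N+1$ read along its leaves form an $N$-track $\tau_N(\Lambda)$. In symbolic dynamics, this is the Rauzy graph of $\Lambda$.

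\begin{prop}\label{prop:track}
After identifying each word with its reverse, an $N$-track $\tau$ is a train track in $X$, with one or two branches on each side of each switch. It has at most $6|\chi(X)|$ cusps.
\end{prop}

\begin{proof}
Two switches with the same middle letter differ in their pasts or in their futures. Either difference places one of them to the left of the other, and by compatibility the two comparisons never disagree. Put the switches on their middle edges in this order, and draw each branch in its middle triangle. Compatibility shows that the branches can be drawn with disjoint interiors.

By Lemma \ref{lem:coding}(3), every bi-infinite path lifted to $\bH^2$ is at bounded distance from a geodesic crossing the same edges. Thus no lifted path returns to an edge, no closed path is peripheral, and two lifted bi-infinite paths at bounded distance coincide. This excludes complementary disks with at most two cusps, and annuli and once-punctured disks without cusps. So every complementary region $R$ with $k$ cusps has \emph{index} $\chi(R)-k/2\le\min\{-1/2,-k/6\}$. The indices add up to $\chi(X)$.
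\end{proof}

Let $V(\tau)$ be the cone of non-negative weights on the branches that satisfy the switch conditions. It embeds in $\ML$, and its integer points are the multicurves carried by $\tau$. By Lemma \ref{lem:coding}(3), the branches on which $\lambda\in V(\tau)$ is positive form the $N$-track of the support of $\lambda$. We call $\tau$ \emph{complete} if $\dim V(\tau)=d$.

\begin{lem}\label{lem:complete}
A complete $N$-track $\tau$ has $4g-4+p$ trigons and $p$ once-punctured monogons as its complementary regions. Some element of $V(\tau)$ is positive on all branches, and $\tau$ is not properly contained in an $N$-track.
\end{lem}

\begin{proof}
Since $(g,p)\neq(1,1)$, the measured laminations whose complementary regions are ideal triangles and once-punctured monogons are dense in $\ML$. The cone $V(\tau)$ has an interior point in $\ML$, so it contains one of them. The subtrack on which it is positive has regions of the same types. Each has index $-1/2$, which gives their number. Adding branches would divide such a region into at least two regions of index at most $-1/2$, which is impossible. Hence this subtrack is $\tau$, and it cannot be enlarged.
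\end{proof}

\begin{lem}\label{lem:lattice}
Fix an $N$-track $\tau$ and prescribe, at each switch, the difference between the total weights on its two sides. The number of such non-negative integer weights with sum at most $L$ is $O(L^{\dim V(\tau)})$. If $\tau$ is complete, only $O(L^{d-1})$ of them take a value less than $10$.
\end{lem}

\begin{proof}
The real solutions form a polyhedron with recession cone $V(\tau)$, so they lie within a bounded distance of $V(\tau)$. If we also fix the weight of one branch, the recession cone becomes a face of $V(\tau)$. This face is proper when $\tau$ is complete, by Lemma \ref{lem:complete}.
\end{proof}

\subsection{Simple paths and connections}\label{subsec:connections}

Fix an $N$-track $\tau$. For a finite simple path $w$ in $\tau$, let $e_-(w)$, $e_+(w)$ and $e(w)$ be the numbers of simple paths in $\tau$ of the forms $xw$, $wy$ and $xwy$, where $x$ and $y$ are letters. In the next two proofs, a prime denotes the other predecessor or the other successor.

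\begin{lem}\label{lem:extend}
We have $e_\pm(w)\ge1$. Consequently, a word of length at least $N$ lies in $\cW$ if and only if it is a simple path in some $N$-track.
\end{lem}

\begin{proof}
Choose $y$ such that $wy$ is a path, and suppose that it is not simple. Then it has a suffix $xuy$ forming a crossing pair with a subword $x'uy'$ of $w$ or $\bar w$. Indeed, the second word cannot use the new letter, by \eqref{eq:reverse}. Since $\tau$ is compatible, $u$ has at least $N$ letters, so $wy'$ is also a path.

If $wy'$ is not simple either, it has a suffix $zvy'$ crossing a subword $z'vy$ of $w$ or $\bar w$. Only one of $xuy$ and $xuy'$ changes sides, so $u\neq v$. By symmetry, let $u$ be shorter than $v$. Then $z'vy$ ends with $xuy$, and $w$ is not simple, a contradiction. Thus $e_+(w)\ge1$, and likewise $e_-(w)\ge1$.

It follows that $w$ extends to a bi-infinite simple path, which is the cutting sequence of a leaf. Conversely, a word read along a lamination $\Lambda$ is a simple path in $\tau_N(\Lambda)$.
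\end{proof}

\begin{defn}
A \emph{connection} of $\tau$ is a simple path $w$ with $e(w)=4$, considered up to reversal.
\end{defn}

\begin{lem}\label{lem:bilateral}
The number $e(w)-e_-(w)-e_+(w)+1$ is $1$ if $w$ is a connection, and $0$ otherwise.
\end{lem}

\begin{proof}
By Lemma \ref{lem:extend}, the number is $0$ unless $e_-(w)=e_+(w)=2$. In that case it equals $e(w)-3$, and we must exclude $e(w)=2$. If $e(w)=2$, we can name the letters so that neither $xwy$ nor $x'wy'$ is simple.

A crossing pair in $xwy$ uses both new letters. By \eqref{eq:reverse}, they lie in different members of the pair. There are two possibilities.
\begin{itemize}
\item[(I)] For some $u$, the word $w$ has prefix $uy'$ and suffix $x'u$, and $xuy'$ crosses $x'uy$.
\item[(II)] We have $\bar y=x'$, the words $w$ and $\bar w$ have prefixes $ua$ and $ua'$, and $xua$ crosses $x'ua'$.
\end{itemize}
The same holds for $x'wy'$, with a word $v$ in place of $u$.

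Both cannot be of type (II). In that case $u=v$ is the longest common prefix of $w$ and $\bar w$, and only one of $xua$ and $x'ua$ changes sides.

Suppose that both are of type (I). Since $uy'$ and $vy$ are prefixes of $w$, we have $u\neq v$. By symmetry, let $u$ be the shorter one. Then $v$ ends with $x'u$, so $w$ contains $x'uy$. This crosses the prefix $xuy'$ of the simple word $xw$, a contradiction.

Finally, suppose that $xwy$ is of type (I) and $x'wy'$ is of type (II). Then $\overline{y'}=x$, the words $w$ and $\bar w$ begin with $va$ and $va'$, and $x'va$ crosses $xva'$. They also begin with $u$ and $\bar u$, which differ. Hence $u$ begins with $va$, and $\bar u$ begins with $va'$. The suffix $x'u$ of $w$ therefore contains $x'va$, while the reverse $x\bar u$ of its prefix $uy'$ contains $xva'$. This contradicts the simplicity of $w$.
\end{proof}

We thicken $\tau$ to a union of bands. The \emph{weight} of a path on a branch is the number of times it runs through that branch, in either direction.

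\begin{prop}\label{prop:arc}
The connections of $\tau$ are exactly the paths that can be drawn in the bands as embedded arcs joining two distinct cusps. A connection is determined by these cusps and its weights.
\end{prop}

\begin{proof}
Such an arc can be prolonged on either side of each of its cusps without creating a crossing, so it is a connection.

Conversely, let $e(w)=4$. Then both ends of $w$ face cusps. If these coincided, $w$ and $\bar w$ would have a non-empty common prefix, and one of the four extensions would contain a crossing pair of type (II). So the cusps are distinct.

Direct all passages of $w$ through a given switch in the same way. Order them by the first place at which their futures differ, using
\[
\text{turning left}<\text{ending at the cusp}<\text{turning right}.
\]
Different passages have different futures, because the two cusps are distinct. Their pasts give a second left-to-right order in the same manner. Suppose that the two orders disagree on a pair of passages. If the comparisons involve two endings, these are different ends of $w$, by \eqref{eq:reverse}. Prolong each ending involved along the branch not taken by the other passage. This produces a crossing pair in some $xwy$, a contradiction. Hence the orders agree, and drawing the strands in this order gives the desired arc.

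The arc is recovered by drawing the prescribed number of parallel strands in each band and joining them in order at the switches, leaving one end at each of the two cusps.
\end{proof}

For each $b\in\cW$ of length $N+1$, let $\|b\|=\|\bar b\|$ be the time spent in the middle triangle by some leaf realizing $b$. For a path or a carried multicurve, $\|-\|$ is the sum over its branches. By Lemma \ref{lem:coding}(3), a simple closed geodesic $\gamma$ satisfies
\begin{equation}\label{eq:lengths}
e^{-\delta_N}\ell(\gamma)\le\|\gamma\|\le e^{\delta_N}\ell(\gamma).
\end{equation}
Let $A_N(L)$ be the number of pairs $(\tau,\alpha)$, where $\tau$ is a complete $N$-track and $\alpha$ is a connection of $\tau$ with $\|\alpha\|\le L$. The next theorem is proved in Subsection \ref{subsec:proof}.

\begin{thm}\label{thm:connections}
We have
\[
\lim_{N\to\infty}\limsup_{L\to\infty}\left|A_N(L)/L^d-\kappa_{g,p}B(X)\right|=0.
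\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:pf main}

Let $w\in\cW$ have consecutive branches $b_1,\ldots,b_k$. An \emph{$L$-path} on $w$ is a pair $(w,t)$ such that
\[
0\le t<\|b_1\|\quad\text{and}\quad\|w\|-\|b_k\|\le t+L<\|w\|.
\]
We regard it as a path of length $L$ starting inside $b_1$ and ending inside $b_k$. Let $Z(L)$ be the total Lebesgue measure of all $L$-paths. The following is a continuous version of Cassaigne's formula for the second difference of a complexity function \cite{C97}.

\begin{prop}\label{prop:Z}
We have $Z(L)=2\int_0^LA_N(t)\,dt+O(L^d)$.
\end{prop}

\begin{proof}
Let $Z_\tau(L)$ be the contribution of the simple paths in an $N$-track $\tau$. Put $f(x):=[L-x]_+$. The $L$-paths on $w$ have measure
\[
f(\|w\|)-f(\|w\|-\|b_1\|)-f(\|w\|-\|b_k\|)+f(\|w\|-\|b_1\|-\|b_k\|).
\]
We sum this over $w$ and collect terms. For a simple path $w$ with at least two branches, the coefficient of $f(\|w\|)$ is $1-e_-(w)-e_+(w)+e(w)$. Shorter paths contribute $O(L)$. By Lemma \ref{lem:bilateral},
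\[
Z_\tau(L)=2\sum_\alpha[L-\|\alpha\|]_++O(L),
\]
where $\alpha$ runs over the connections of $\tau$. If $\tau$ is not complete, this is $O(L^d)$ by Proposition \ref{prop:arc} and Lemma \ref{lem:lattice}.

In view of Lemma \ref{lem:extend}, it remains to bound the contribution of the paths common to two distinct complete tracks $\tau$ and $\tau'$. The branches lying on bi-infinite paths in $\tau\cap\tau'$ form an $N$-track $\sigma$, or the empty set. By Lemma \ref{lem:complete}, $\sigma$ is not complete. Every sufficiently long path contains a cycle, so a common path lies in $\sigma$ except for boundedly many branches at each end. The common paths therefore contribute $O(L^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $N$, and write $\delta:=\delta_N$ and $\rho:=|\log\ep|$. An \emph{$L$-window} is a word in $\cW$ with a marked branch $b$, which is minimal among the words extending for $\|-\|$-length more than $L/2$ on both sides of the midpoint of $b$. Let $M(L)$ be the sum of $\|b\|$ over all $L$-windows. Sort the $L$-paths by the positions of their midpoints. Since every word in $\cW$ extends in both directions, we obtain
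\begin{equation}\label{eq:MZ}
Z(L-K)\le M(L)\le Z(L+K),\qquad K:=4\max_b\|b\|.
\end{equation}
In particular, there are $O(L^{d+1})$ windows.

By \eqref{eq:reverse}, reversal divides the windows into pairs. For each pair, choose a leaf realizing it, and let $I_j$ be the segment of this leaf in the middle triangle of the marked branch. The total length of the segments $I_j$ is $M(L)/2$, up to a factor $e^{\pm\delta}$. For a geodesic segment $I$ in $\bH^2$, let $R(I)$ be the union of the perpendiculars of length $\ep$ on both sides of $I$. Its area is $2\ell(I)\sinh\ep$.

For the upper bound, take $L=2e^{2\delta}\rho$. Every point of $\BS_\ep(X)$ lies in the image of $R(I)$, where $I$ is the segment of some leaf in some triangle. By Lemma \ref{lem:coding}(1), $I$ is $O(\ep^{e^\delta})$-close, together with its tangent vectors, to the segment $I_j$ having the same window. So $R(I)$ lies in the $o(\ep)$-neighborhood of $R(I_j)$, and
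\begin{equation}\label{eq:upper}
\Area(\BS_\ep(X))\le(1+o(1))\,e^\delta\ep\,M(2e^{2\delta}\rho).
\end{equation}

For the lower bound, take $L=2e^{-2\delta}\rho$ and put $\theta:=e^{-\delta}<1$. We estimate the overlap of $R(I)$ and $R(I')$, where $I$ and $I'$ are lifts of two chosen segments, or different lifts of one. If they lie in different triangles, the overlap is within $O(\ep)$ of an endpoint of $I$, and it has area $O(\ep^2)$. If they lie in the same triangle, their windows differ even up to reversal. By Lemma \ref{lem:coding}(2), their tangent vectors are then at least $c\,\ep^\theta$ apart, for some $c>0$ independent of $\ep$. Wherever the segments are within $2\ep$ of each other, their directions thus differ by at least a constant multiple of $\ep^\theta$. Hence the overlap has area $O(\ep^{2-\theta})$.

The number of pairs to be considered is polynomial in $\rho$, so all overlaps together have area $o(\ep)$. Therefore
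\begin{equation}\label{eq:lower}
\Area(\BS_\ep(X))\ge e^{-\delta}\ep\,M(2e^{-2\delta}\rho)-o(\ep).
\end{equation}

By \eqref{eq:MZ}, Proposition \ref{prop:Z} and Theorem \ref{thm:connections}, the upper and lower limits of $M(L)/L^{d+1}$ both tend to $2\kappa_{g,p}B(X)/(d+1)$ as $N\to\infty$. Divide \eqref{eq:upper} and \eqref{eq:lower} by $\ep\rho^{d+1}$, let $\ep\to0$, and then let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
For a fixed large $N$, the number of $L$-windows lies between two positive multiples of $L^{d+1}$. There is $C'>1$ such that, for large $L$, an $L$-window is determined by the $C'L$ letters around its marked branch and determines the $L/C'$ letters around it. Since all words in $\cW$ extend in both directions, the claim follows.
\end{proof}

\section{Modifications}\label{sec:modif}

The weights of a connection violate the switch conditions at two cusps, so counting theorems for multicurves do not apply to connections directly. We remove the ends by the modification of \cite[Subsections 2.3 and 3.1]{Y}. A trigon plays the role of a triangle there, with its three cusps in place of the three edges.

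\subsection{Modifications at cusps}\label{subsec:modif}

Let $\tau$ be a complete $N$-track, and let $\alpha$ be a connection all of whose weights are at least $3$, drawn as in Proposition \ref{prop:arc}. An end of $\alpha$ lies between strands that enter the two branches at its cusp, so it is not an outermost strand of a band. Hence, for each side of a complementary region, the strand of $\alpha$ nearest to that side follows the whole side from cusp to cusp. These subarcs do not overlap for different sides. For a cusp $c$ of a trigon, let $h_c$ be the subarc along the side opposite to $c$.

\begin{defn}\label{def:modif}
The \emph{modification} $\Phi(\alpha)$ is defined as follows.
\begin{itemize}
\item[(1)] If the two cusps of $\alpha$ belong to the same region, then this region is a trigon. We join the two ends by a new strand along the side between these cusps.
\item[(2)] Otherwise we treat each end separately. For an end at a cusp $c$ of a trigon, we delete $h_c$, which leaves an end at each cusp of the trigon, and join the three ends by a tripod. For an end at the cusp of a punctured monogon, we add a small loop around the puncture and attach the end to it.
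\end{itemize}
\end{defn}

In case (1), $\Phi(\alpha)$ is a simple closed curve carried by $\tau$, and
\begin{equation}\label{eq:length curve}
\|\Phi(\alpha)\|=\|\alpha\|+O(1).
\end{equation}

In case (2), $\Phi(\alpha)$ is a branched curve. It is a connected embedded graph with two trivalent vertices, since it arises from $\alpha$ by attaching each end to an interior point of $\alpha$ or to a new loop. Let $P_\alpha$ be the union of the two regions and of thin strips along the strands of $\Phi(\alpha)$ in the bands. Then $\chi(P_\alpha)=-1$. Its boundary consists of two copies of each of these strands and one copy of each side of the two regions. So $\partial P_\alpha$ is carried by $\tau$ with positive weights, and its components are essential and non-peripheral. Thus $P_\alpha$ represents a piece, and
\begin{equation}\label{eq:length piece}
\|\partial P_\alpha\|=2\|\alpha\|+O(1).
\end{equation}

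\subsection{Recoverability}\label{subsec:recover}

We now count the ways to undo $\Phi$.

\begin{prop}\label{prop:recover curve}
Let $\gamma$ be a simple closed curve carried by $\tau$ with all weights at least $10$. Then $\gamma=\Phi(\alpha)$ for exactly $3(4g-4+p)$ connections $\alpha$.
\end{prop}

\begin{proof}
Choose a side of a trigon and delete the nearest strand of $\gamma$ along it. What remains is an embedded arc between two cusps of that trigon, and this operation is inverse to Definition \ref{def:modif}(1). By Lemma \ref{lem:complete}, there are $3(4g-4+p)$ choices, and they give different pairs of cusps.
\end{proof}

Let $P$ be a piece such that $\partial P$ is carried by $\tau$ with all weights at least $10$. Draw $\partial P$ in the bands; the drawing is determined by its weights. Its complement is made of the regions of $\tau$, of index $-1/2$ each, and of strips between adjacent strands, of index $0$. Hence $P$ contains exactly two regions.

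Let $Y_P$ be the graph formed by the cores of the strips in $P$, a tripod in each trigon in $P$, and an attached loop in each punctured monogon in $P$. It is connected and has two trivalent vertices. It is therefore a \emph{theta graph}, with three edges joining the two vertices, or a \emph{dumbbell}, with two loops joined by an edge. We set
\[
\omega_N(P):=
\begin{cases}
6&\text{if $Y_P$ is a theta graph};\\
2^{2-k}&\text{if $Y_P$ is a dumbbell and $P$ has $k$ punctures}.
\end{cases}
\]

\begin{prop}\label{prop:recover piece}
For such a piece $P$, exactly $\omega_N(P)$ connections $\alpha$ satisfy $P_\alpha=P$.
\end{prop}

\begin{proof}
We have $P_\alpha=P$ if and only if $\Phi(\alpha)=Y_P$. To undo the modification at a puncture, we delete the loop. To undo it at a tripod, we choose the leg that becomes an end and join the other two legs along the opposite side. The result is an embedded one-manifold with two ends, and different choices give different pairs of cusps. By Proposition \ref{prop:arc}, it is a connection if and only if it has no closed component.

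For a theta graph, a closed component appears exactly when the legs chosen at the two vertices belong to the same edge. This leaves $9-3=6$ choices. For a dumbbell, it appears exactly when the joining edge is chosen at some tripod. This leaves two choices at each of the $2-k$ tripods.
\end{proof}

\begin{lem}\label{lem:omega}
If $\omega_N(P)\neq\omega(P)$, then $P$ is a pair of pants without punctures, and its boundary lengths can be ordered so that
\begin{equation}\label{eq:degenerate}
|\ell_1-\ell_2-\ell_3|\le(e^{\delta_N}-1)\,\ell(\partial P)+O(1).
\end{equation}
\end{lem}

\begin{proof}
If $P$ has a puncture, then $Y_P$ has a loop and is a dumbbell. An oriented thickening of a dumbbell is planar, so $Y_P$ is a theta graph if $P$ is a one-holed torus. In both cases $\omega_N(P)=\omega(P)$.

Let $P$ be a pair of pants without punctures, and let $x,y,z$ be the $\|-\|$-lengths of the edges of $Y_P$. Up to $O(1)$, the boundary components have $\|-\|$-lengths $x+y$, $y+z$, $z+x$ for a theta graph, and $x$, $y$, $x+y+2z$ for a dumbbell. The first triple satisfies the triangle inequalities, and the second violates a strict one. Now apply \eqref{eq:lengths}.
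\end{proof}

\subsection{Proof of Theorem \ref{thm:connections}}\label{subsec:proof}

We use the following refinement of Mirzakhani's theorem, which is due to Arana-Herrera and, independently, to Liu.

\begin{thm}[\cite{M08,AH22,Liu22}]\label{thm:count}
Let $\gamma=(\gamma_1,\ldots,\gamma_k)$ be a tuple of distinct disjoint simple closed geodesics. There is a non-zero homogeneous polynomial $W_\gamma$ with non-negative coefficients, depending only on the topological type of $\gamma$, such that for all $a_1,\ldots,a_k>0$,
\[
\lim_{L\to\infty}L^{-d}\,\#\{\beta\mid\ell(\beta_j)\le a_jL\text{ for all }j\}=B(X)\int_{\prod_j[0,a_j]}W_\gamma(x)\,dx,
\]
where $\beta$ runs over the mapping class group orbit of $\gamma$.
\end{thm}

By approximation, the box may be replaced with any bounded subset of $[0,\infty)^k$ whose boundary has measure zero. There are finitely many topological types of curves and of pieces, so \eqref{eq:kappa} follows.

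\begin{proof}[Proof of Theorem \ref{thm:connections}]
Each simple multicurve is carried with positive weights by exactly one $N$-track, namely the track of its support. Among the curves and the pieces with boundary length $O(L)$, we discard those for which this track is not complete or some weight is less than $10$. By Lemma \ref{lem:lattice}, there are $O(L^{d-1})$ of them.

Proposition \ref{prop:arc} and Lemma \ref{lem:lattice} give the same bound for the connections on which $\Phi$ is undefined. It also holds for those sent to a discarded object, since $\alpha$ is determined by its two cusps and $\Phi(\alpha)$. The errors in \eqref{eq:length curve} and \eqref{eq:length piece} affect only $O(L^{d-1})$ integer points of each cone. Propositions \ref{prop:recover curve} and \ref{prop:recover piece} now give
\[
A_N(L)=3(4g-4+p)\,\#\{\gamma\mid\|\gamma\|\le L\}+\sum_{\|\partial P\|\le2L}\omega_N(P)+O(L^{d-1}),
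\]
where the sum runs over the pieces that were kept.

Let $E_N(L)$ be the number of pairs of pants with $\ell(\partial P)\le2e^{\delta_N}L$ that satisfy \eqref{eq:degenerate}. By \eqref{eq:lengths} and Lemma \ref{lem:omega},
\[
A(e^{-\delta_N}L)-2E_N(L)-O(L^{d-1})\le A_N(L)\le A(e^{\delta_N}L)+2E_N(L)+O(L^{d-1}).
\]
The equation $\ell_1=\ell_2+\ell_3$ is a non-trivial linear condition on the lengths of the distinct boundary geodesics, even if two boundary components coincide. Hence Theorem \ref{thm:count} shows that $\limsup_LE_N(L)/L^d$ tends to $0$ as $N\to\infty$. Together with \eqref{eq:kappa}, this proves the theorem.
\end{proof}

\begin{example}\label{ex:genus two}
Let $X$ be closed of genus two. The polynomials $W_\gamma$ are computed from the top-degree parts of the Weil--Petersson volume polynomials \cite{AH22,Liu22}. Up to a common factor, the densities of the relevant unordered multicurves are as follows.
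\begin{itemize}
\item A non-separating curve of length $x$ has density $x^5/96$.
\item A separating curve of length $x$ has density $x^5/4608$.
\item A separating curve of length $x$ with a non-separating curve of length $y$ has density $x^3y/96$.
\item Three non-separating curves have density $xyz/12$, integrated over all orderings.
\end{itemize}
In these units, the coefficient of $L^6$ in $s(L)$ is $49/27648$. In $A(L)$, the one-holed tori contribute $1/36$, the pairs of pants with three distinct boundary geodesics contribute $13/180$, and the other pairs of pants contribute $7/1152$. Adding $12\cdot49/27648$ gives $163/1280$. Thus $A(L)\sim\frac{17604}{245}s(L)$, and Theorem \ref{thm:main} reads
\[
\Area(\BS_\ep(X))\sim\frac{256}{7}\cdot\frac{17604}{245}\;\ep\,|\log\ep|\;s(|\log\ep|).
\]
\end{example}

\section{The space of geodesic laminations}\label{sec:lam}

In this section the order of the tracks tends to infinity, and we denote it by $n$. It is always odd and large. Positive constants $c$ and $C$ are independent of $n$ and may change from line to line.

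\subsection{Covering numbers}\label{subsec:covering}

For $\Lambda\in\cL(X)$, let $[\Lambda]_n$ be the set of laminations $\Lambda'$ with $\tau_n(\Lambda')=\tau_n(\Lambda)$. By Lemma \ref{lem:coding}(1) and (2),
\begin{equation}\label{eq:balls}
\{\Lambda'\mid d_{\log}(\Lambda,\Lambda')\le c/n\}\subset[\Lambda]_n\subset\{\Lambda'\mid d_{\log}(\Lambda,\Lambda')\le C/n\}.
\end{equation}
This combinatorial description of $d_{\log}$ goes back to \cite{ZB04}. We also need Mirzakhani's counting theorem for curves that need not be simple, in the following weak form.

\begin{thm}[see \cite{ES22}]\label{thm:nonsimple}
The mapping class group orbit of a finite collection of closed geodesics contains $O(L^d)$ elements of total length at most $L$.
\end{thm}

\begin{prop}\label{prop:covering}
The number of classes $[\Lambda]_n$ lies between $cn^d$ and $Cn^d$.
\end{prop}

\begin{proof}
Distinct simple closed geodesics whose cutting sequences have periods at most $n/2$ have distinct $n$-tracks. This gives the lower bound, by Theorem \ref{thm:count}.

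For the upper bound, let $q_k$ be the number of words of length $k$ read along $\Lambda$. Then $q_{k+1}-q_k$ counts those that have two successors in $\Lambda$. For large odd $k$, this is the number of cusps of $\tau_k(\Lambda)$, which is at most $6|\chi(X)|$. For even $k$, deleting the first letter shows that it is at most twice the number for $k-1$. Hence $\tau_n(\Lambda)$ has at most $Cn$ branches. Placing its switches on leaves of $\Lambda$, we can draw it with total length at most $Cn$.

The isotopy class of the train track $\tau_n(\Lambda)$ determines the geodesics that it carries. By Lemma \ref{lem:coding}(3), these determine $\tau_n(\Lambda)$ as a set of words. It is therefore enough to count isotopy classes of train tracks of length at most $Cn$, ignoring bivalent switches.

Such tracks fall into finitely many mapping class group orbits. Let $\sigma$ represent one of them. Let $F$ be the union of a regular neighborhood of $\sigma$ with the complementary disks and once-punctured disks. Choose a finite collection $\beta$ of essential non-peripheral closed curves in the graph $\sigma$ that fills $F$, where an annular component is filled by its core. A finite index subgroup of the stabilizer of $\beta$ consists of mapping classes represented by the identity on $F$. So the orbit of $\sigma$ under this stabilizer is finite.

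If an image $\phi(\sigma)$ has length at most $Cn$, then the geodesic representative of $\phi(\beta)$ has length $O(n)$. Theorem \ref{thm:nonsimple} leaves $O(n^d)$ possibilities for $\phi(\beta)$, and each of them leaves boundedly many for $\phi(\sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}\label{subsec:pf dim}

Call $\lambda\in\ML$ \emph{Diophantine} if for each $\eta>0$ there is $c>0$ such that $i(\lambda,\gamma)\ge c\,\ell(\gamma)^{-1-\eta}$ for all simple closed geodesics $\gamma$. The next lemma is a standard consequence of Teichm\"uller dynamics, and we include the argument.

\begin{lem}\label{lem:diophantine}
Almost every $\lambda$ with respect to the Thurston measure is Diophantine.
\end{lem}

\begin{proof}
Consider the filling pairs $(\lambda,\nu)$ with $i(\lambda,\nu)=1$, modulo the mapping class group. The square of the Thurston measure induces a finite measure on this space, invariant under the flow $g_t(\lambda,\nu)=(e^t\lambda,e^{-t}\nu)$ \cite{Mas82,V86}. The function
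\[
f(\lambda,\nu):=-\log\min_\gamma\bigl(i(\lambda,\gamma)+i(\nu,\gamma)\bigr)
\]
is finite and $1$-Lipschitz along the flow. Birkhoff's theorem for $f\circ g_1-f$ shows that $(f\circ g_t)/t$ converges almost everywhere, and the limit is $0$ by Poincar\'e recurrence. Thus, for almost every pair and each $0<\eta<1$, there is $c>0$ such that
\[
e^t\,i(\lambda,\gamma)+e^{-t}\,i(\nu,\gamma)\ge c\,e^{-\eta t}\quad\text{for all $t\ge0$ and all $\gamma$}.
\]
We have $i(\nu,\gamma)\le C\ell(\gamma)$. Choose $t$ such that $e^{(1-\eta)t}$ is a large constant multiple of $\ell(\gamma)$. The second term on the left is then at most half of the right-hand side, so $i(\lambda,\gamma)\ge c\,\ell(\gamma)^{-(1+\eta)/(1-\eta)}$. Fubini's theorem completes the proof.
\end{proof}

\begin{lem}\label{lem:volume}
Let $\Lambda$ be the support of a Diophantine $\lambda$, and let $\eta>0$. Then the Thurston measure of $V(\tau_n(\Lambda))\cap\{\ell\le1\}$ is at most $Cn^{-d/(1+\eta)}$, where $C$ depends on $\lambda$ and $\eta$.
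\end{lem}

\begin{proof}
We first show that every simple closed geodesic $\gamma$ carried by $\tau_n(\Lambda)$ satisfies
\begin{equation}\label{eq:long}
\ell(\gamma)\ge c\,n^{1/(1+\eta)}.
\end{equation}
We may assume that $\ell(\gamma)/n$ is less than a small constant. By the collar lemma, $\gamma$ has an embedded collar of width at least $ce^{-\ell(\gamma)/2}$. A leaf of $\Lambda$ shares $n+1$ consecutive letters with $\gamma$. By Lemma \ref{lem:coding}(1), it contains an arc in the collar whose projection to $\gamma$ has length at least $cn$.

No leaf of $\Lambda$ equals $\gamma$ or spirals onto it, because $i(\lambda,\gamma)>0$. A geodesic arc that returns to the same side of the collar after winding around it more than once crosses itself. So our arc is part of an arc crossing the collar. The projections of two disjoint arcs crossing the collar differ in length by at most $2\ell(\gamma)$. Hence all arcs of $\Lambda$ crossing the collar have length at least $cn$, and
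\[
\ell(\lambda)\ge cn\,i(\lambda,\gamma)\ge cn\,\ell(\gamma)^{-1-\eta}.
\]
This proves \eqref{eq:long}.

The cone $V(\tau_n(\Lambda))$ is spanned by its vertex cycles $\gamma_j$, which are simple closed curves with weights at most $2$. Each branch stands for one passage through a triangle. Thus the sum of the weights of an element of the cone is comparable to its length, uniformly in $n$. If $\nu=\sum_ja_j\gamma_j$ with $a_j\ge0$ and $\ell(\nu)\le1$, then $\sum_ja_j\ell(\gamma_j)\le C$. By \eqref{eq:long}, every weight of $\nu$ is at most $R:=Cn^{-1/(1+\eta)}$.

On the cone, a suitable set of at most $d$ weights determines all the others. So the cone contains at most $(RL+1)^d$ integer points of length at most $L$, and the measure in question is at most $R^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The statement on covering numbers follows from \eqref{eq:balls} and Proposition \ref{prop:covering}. It implies that the Hausdorff dimension is at most $d$.

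Let $m$ be the image of the Thurston measure on $\{0<\ell\le1\}$ under the map sending a measured lamination to its support. It is a finite non-zero Borel measure on $\cL(X)$. A measured lamination with support in $[\Lambda]_n$ lies in $V(\tau_n(\Lambda))$. By \eqref{eq:balls} and Lemmas \ref{lem:diophantine} and \ref{lem:volume}, $m$-almost every $\Lambda$ satisfies
\[
\liminf_{r\to0}\frac{\log m(\{\Lambda'\mid d_{\log}(\Lambda,\Lambda')\le r\})}{\log r}\ge d.
\]
The mass distribution principle shows that the Hausdorff dimension is at least $d$.
\end{proof}

\end{document}
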